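\documentclass[a4paper, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{ass}{Assumption}
\newtheorem{thmm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand\As{{\mathcal A}}
\newcommand\Bs{{\mathcal B}}
\newcommand\cN{{\mathcal N}}
\newcommand\cC{{\mathscr C}}
\newcommand\bC{{\mathbb C}}
\newcommand\bR{{\mathbb R}}
\newcommand{\Id}{\mathbf{id}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\abs}[1]{\lvert{#1}\rvert}

\begin{document}
\title[Optimal Decay for Semigroups Associated to Chaotic Flows]{The Optimal Decay Rate for Operator Semigroups Associated to Chaotic Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

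\begin{abstract}
We consider a bounded one-parameter semigroup whose Laplace transform has small essential spectrum and satisfies a Dolgopyat estimate, as happens for the transfer operators of many chaotic flows. Butterley showed that, once finitely many resonances are removed, such a semigroup decays exponentially in a weak norm on the domain of its generator. We determine the exact rate of decay which these hypotheses imply, in the strong and in the weak norm, for data of any regularity and Banach spaces of any Fourier type. Examples show that the rate is optimal for all values of the parameters. In particular the restriction to the domain of the generator in Butterley's theorem can be dropped. On a Hilbert space this costs nothing, and on a general Banach space it costs an explicit, strictly positive part of the rate.
\end{abstract}

\maketitle

\section{Introduction}

Exponential mixing for a hyperbolic flow is usually proved by way of the Laplace transform, following Pollicott~\cite{Po} and Dolgopyat~\cite{D}. In Liverani's version of the argument~\cite{Li} the transfer operators $T_t$ act on a Banach space $\Bs$, contained in a weaker space $\As$, and one estimates the resolvent $R(z)$ of their generator $Z$. The main dynamical input is a bound of order $(\alpha+\lambda)^{-n}$ on $R(\alpha+ib)^n$, where $n$ is about $\gamma\ln\abs b$. Butterley~\cite{Bu} turned the rest of the argument into an abstract theorem. If $\gamma_0:=\gamma\ln(1+\lambda/\alpha)<1$ and $\ell<\lambda$, then $T_t$ is the sum of a finite rank part and a remainder which satisfies
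\begin{equation}\label{eq:old}
\norm{P_t\mu}_{\As}\le Ce^{-\ell t}\norm{Z\mu}_{\Bs},\qquad \mu\in\Dom(Z).
\end{equation}
This is the theorem used for the Sinai billiard flow in~\cite{BDL} and in the recent survey~\cite{DL}. It loses regularity twice, once because of $Z$ on the right and once because of the weak norm on the left.

More is known for particular systems. Tsujii~\cite{Ts} obtained a spectral gap for $T_t$ itself for contact Anosov flows, and Melbourne, Paviato and Terhesiu~\cite{MPT} proved decay in a strong norm for smooth observables of expanding semiflows. In the abstract setting the best available tool is the stability theory of Weis and Wrobel~\cite{WW} and of van Neerven, Straub and Weis~\cite{NSW} (see also Rozendaal and Veraar~\cite[\S5]{RV}), which converts polynomial growth of the resolvent into decay. Starting from the growth bound $\abs b^{\gamma_0}$ of~\cite{Bu}, it gives, for data with $\theta$ derivatives in the flow direction, every rate below
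\begin{equation}\label{eq:WW}
\lambda\min\{1,\theta/(\nu+\gamma_0)\}.
\end{equation}
Here $\nu\in[0,1]$ depends on the geometry of $\Bs$: it is $0$ for a Hilbert space and $1$ in general. So the existence of some positive rate is known. The question we answer is which rate the Dolgopyat estimate actually implies.

We find an explicit function $\ell_*(\theta)$ such that every rate below $\ell_*(\theta)$ holds and no larger rate does. There is no restriction on $\gamma$, and $\ell_*(\theta)$ is strictly larger than~\eqref{eq:WW} whenever the latter is less than $\lambda$. For general Banach spaces, the setting of~\cite{Bu}, we also show that the endpoint fails, so that the set of valid rates $\ell<\lambda$ is known exactly. For spaces of nontrivial Fourier type the endpoint is left undecided. As a by-product we find the best bound for the essential spectral radius of $T_t$ which can be guaranteed on a space between $\Bs$ and $\As$.

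The gain comes from not reducing the Dolgopyat estimate to a bound on the resolvent. The operator $R(\alpha+ib)^n$ is the Fourier transform of $t^{n-1}e^{-\alpha t}T_t/(n-1)!$, and we invert this transform directly, with a different $n$ at each frequency scale. A contour is shifted only for low frequencies. The other tools are standard: Calder\'on's reproducing formula, and the use of the Hausdorff--Young inequality familiar from~\cite{WW,NSW,RV}. Our first example combines the shifted Jordan blocks of Zabczyk~\cite{Za} with an intersection norm of the kind used in~\cite{GVW,NSW}. The second builds the hypothesis into the norm of a shift semigroup, a device used by Borichev and Tomilov~\cite{BT}.

The results are stated in Section~\ref{sec:results} and their use for flows is discussed in Section~\ref{sec:apps}. The proofs occupy Sections~\ref{sec:rate}--\ref{sec:examples}.

\section{Results}\label{sec:results}

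Let $\Bs\subset\As$ be complex Banach spaces with $\norm\cdot_\As\le\norm\cdot_\Bs$. We write $\norm\cdot_\Bs$ and $\norm\cdot_{\Bs\to\As}$ for the operator norms. By a \emph{bounded semigroup} we mean a one-parameter semigroup $T_t:\Bs\to\Bs$, $t\ge0$, with $\norm{T_t}_\Bs\le C_1$ and with strongly measurable orbits. The orbits are then continuous for $t>0$ \cite[Theorem~10.2.3]{HP}, but continuity at $0$ is not assumed. Integrals of operators are taken in the strong sense. For $\Re(z)>0$ and $\theta>0$ let
\begin{equation}\label{eq:R}
R(z)^\theta:=\frac1{\Gamma(\theta)}\int_0^\infty t^{\theta-1}e^{-zt}T_t\,dt,\qquad R(z)^0:=\Id .
\end{equation}
These are the powers of the Laplace transform $R(z):=R(z)^1$, and $\norm{R(z)^n}_\Bs\le C_1\Re(z)^{-n}$. Let $Z\mu:=\lim_{t\to0}t^{-1}(T_t\mu-\mu)$ on the set $\Dom(Z)$ where the limit exists. There $R(z)(z\mu-Z\mu)=\mu$. The range of $R(1)^\theta$ plays the role of the data with $\theta$ derivatives in the flow direction.

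\begin{ass}[Weak-H\"older]\label{ass:H}
There exist $\sigma\in(0,1]$ and $C_2>0$ such that $\norm{T_t-\Id}_{\Bs\to\As}\le C_2t^\sigma$ for all $t\ge0$.
\end{ass}

\begin{ass}\label{ass:LY}
For some $\lambda>0$ and all $\Re(z)>0$, the operator $R(z)$ has essential spectral radius at most $(\Re(z)+\lambda)^{-1}$ on $\Bs$.
\end{ass}

\begin{ass}[Dolgopyat]\label{ass:D}
There exist $\alpha,C_3>0$, $\beta>1$ and $0<\gamma\le\gamma'$ such that
\[
\norm{R(\alpha+ib)^n}_\Bs\le C_3(\alpha+\lambda)^{-n}
\]
whenever $\abs b\ge\beta$ and $n=\lceil g\ln\abs b\rceil$ with $g\in[\gamma,\gamma']$.
\end{ass}

\noindent
Put $\Lambda:=\alpha+\lambda$ and $\gamma_0:=\gamma\ln(\Lambda/\alpha)$. The hypotheses of \cite[Theorem~1]{Bu} correspond to $\sigma=1$, $\gamma'=\gamma$ and $\gamma_0<1$.

Recall that $\Bs$ has \emph{Fourier type} $p\in[1,2]$ if the Fourier transform is bounded from $L^p(\bR,\Bs)$ to $L^{p'}(\bR,\Bs)$, where $1/p+1/p'=1$. Every Banach space has Fourier type $1$, so for $p=1$ this is no assumption. Hilbert spaces have Fourier type $2$, and $L^p$ and $L^{p'}$ have Fourier type $p$ (see \cite[\S2.1]{RV}). Let $\nu:=1/p-1/p'$.

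We now define the rate. For $g,\tau\ge0$ let
\begin{equation}\label{eq:h}
h(g,\tau):=\inf_{x\ge0}\Big(x\tau+g\ln\frac{\Lambda}{\alpha+x}\Big).
\end{equation}
Thus $h(0,\tau)=0$. For $g,\tau>0$ the infimum is attained only at $x=(g/\tau-\alpha)_+$, and
\begin{equation}\label{eq:h2}
h(g,\tau)=\max_{0<s\le\tau}\Big(g\ln\frac{e\Lambda s}{g}-\alpha s\Big),
\end{equation}
with the maximum at $s=\min\{\tau,g/\alpha\}$. Let $G:=\bigcup_{k=0}^\infty[k\gamma,k\gamma']$ and, for $\theta\ge0$,
\begin{equation}\label{eq:rate}
H(\tau):=\sup_{g\in G}h(g,\tau),\qquad
\ell_*(\theta):=\inf_{\tau>0}\frac{\theta+(H(\tau)-\nu)_+}{\tau}.
\end{equation}
The function $\ell_*$ depends only on $\alpha,\lambda,\gamma,\gamma'$ and $p$.

\begin{thmm}\label{thm:main}
Let $T_t$ be a bounded semigroup on a space $\Bs$ of Fourier type $p$, satisfying Assumptions~\ref{ass:LY} and~\ref{ass:D}, and let $0<\ell<\lambda$. Then $R(z)$ extends meromorphically to $\Re(z)>-\lambda$ and has finitely many poles $z_1,\dots,z_N$ with $\Re(z_j)\ge-\ell$. The associated projectors $\Pi_j$ and nilpotents $\cN_j$ have finite rank, and
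\begin{equation}\label{eq:decomp}
T_t=P_t+\sum_{j=1}^Ne^{tz_j}e^{t\cN_j}\Pi_j,\qquad P_t:=T_t\Big(\Id-\sum_{j=1}^N\Pi_j\Big).
\end{equation}
Moreover, for $\theta\ge0$, the following hold for all $t\ge0$ with $C$ independent of $t$.
\begin{enumerate}
\item[(i)] If $\ell<\ell_*(\theta)$ then $\norm{P_tR(1)^\theta}_\Bs\le Ce^{-\ell t}$.
\item[(ii)] If Assumption~\ref{ass:H} holds and $\ell<\ell_*(\theta+\sigma)$ then $\norm{P_tR(1)^\theta}_{\Bs\to\As}\le Ce^{-\ell t}$.
\end{enumerate}
\end{thmm}

\noindent
The decomposition~\eqref{eq:decomp} is that of~\cite{Bu}; the new part is (i) and (ii). The proof is given in Section~\ref{sec:upper}. The next two theorems, proved in Section~\ref{sec:examples}, show that the rate cannot be improved.

\begin{thmm}\label{thm:sharp}
Let $\alpha,\lambda>0$, $0<\gamma\le\gamma'$, $p\in[1,2]$ and $\sigma\in(0,1]$. There exist a space $\Bs$ of Fourier type $p$ (a Hilbert space if $p=2$), compactly embedded in a space $\As$, and a strongly continuous contraction semigroup on $\Bs$ satisfying Assumptions~\ref{ass:H}--\ref{ass:D} with these parameters, with the following properties. There are no poles in $\Re(z)>-\lambda$, so that $P_t=T_t$, and for every $\theta\ge0$
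\[
\lim_{t\to\infty}\frac{\ln\norm{T_tR(1)^\theta}_\Bs}t=-\ell_*(\theta),\qquad
\lim_{t\to\infty}\frac{\ln\norm{T_tR(1)^\theta}_{\Bs\to\As}}t=-\ell_*(\theta+\sigma).
\]
\end{thmm}

\begin{thmm}\label{thm:end}
Let $\alpha,\lambda>0$, $0<\gamma\le\gamma'$ and $p=1$, and let $\theta>0$ satisfy $\ell_*(\theta)<\lambda$. There exists a strongly continuous contraction semigroup on a Banach space, satisfying Assumptions~\ref{ass:LY} and~\ref{ass:D} with these parameters and without poles in $\Re(z)>-\lambda$, such that for some $c>0$ and all large $t$
\[
\norm{T_tR(1)^\theta}_\Bs\ge t^ce^{-\ell_*(\theta)t}.
\]
\end{thmm}

\noindent
Hence, for $0<\ell<\lambda$, the estimate in (i) holds for all semigroups on all Banach spaces satisfying the assumptions if and only if $\ell<\ell_*(\theta)$, computed with $p=1$.

To describe $\ell_*$, let $\tau_0$ be the unique solution in $(0,\gamma/\Lambda)$ of $\gamma\ln(e\Lambda\tau_0/\gamma)=\alpha\tau_0$, and let
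\[
\theta_*:=\sup_{\tau>0}\big(\lambda\tau-(H(\tau)-\nu)_+\big).
\]

\begin{prop}\label{prop:rate}
We have $\ell_*(0)=0$ and $\lambda\min\{1,\theta/\theta_*\}\le\ell_*(\theta)\le\lambda$, and $\ell_*(\theta)=\lambda$ exactly when $\theta\ge\theta_*$. Furthermore:
\begin{enumerate}
\item[(a)] $\nu\le\theta_*\le\nu+\lambda\tau_0<\nu+\gamma\lambda/\Lambda<\nu+\gamma_0$.
\item[(b)] If $\nu=0$ then $\ell_*(\theta)=\min\{\lambda,\theta/\tau_0\}$.
\item[(c)] If $\nu>0$ then $\theta_*\le\nu+\lambda\gamma^2/(2\nu\Lambda)$, and $\theta_*=\nu$ if and only if $G$ contains $[\nu\Lambda/\lambda,\infty)$.
\end{enumerate}
\end{prop}

\noindent
By (c), when $\nu>0$ the regularity needed beyond $\nu$ is at most quadratic in $\gamma$, whereas in~\eqref{eq:WW} it is linear. For example, let $\alpha=\lambda=\gamma=\gamma'=p=1$. Then $\theta_*\approx1.05$ and $\ell_*(1)\approx0.96$, both attained at $\tau=27/(8e)$. The corresponding values from~\eqref{eq:WW} are $1.69$ and $0.59$.

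\begin{cor}\label{cor:old}
Suppose that Assumptions~\ref{ass:H}--\ref{ass:D} hold with $\sigma=1$. For $0<\ell<\ell_*(1)$ there is $C>0$ such that, for all $t\ge0$ and $\mu\in\Dom(Z)$,
\[
\norm{P_t}_{\Bs\to\As}\le Ce^{-\ell t},\qquad \norm{P_t\mu}_\Bs\le Ce^{-\ell t}\norm{Z\mu}_\Bs.
\]
If $\gamma_0<1$ then $\ell_*(1)>\lambda/2$, and~\eqref{eq:old} holds for all $0<\ell<\lambda$. If in addition $p=2$ or $\gamma'\ge2\gamma$, then $\ell_*(1)=\lambda$. On the other hand $\ell_*(1)<\lambda$ whenever $p=1$ and $\gamma'=\gamma$.
\end{cor}

\begin{cor}\label{cor:gap}
Suppose that Assumptions~\ref{ass:H}--\ref{ass:D} hold and that $T_t$ extends to a semigroup of bounded operators on $\As$. For $0<\ell<\ell_*(\sigma)$ there is an invariant Banach space $\Bs_*$, with continuous inclusions $\Bs\subset\Bs_*\subset\As$, on which $T_t$ has essential spectral radius at most $e^{-\ell t}$. This is false in general for $\ell>\ell_*(\sigma)$. On $\Bs$ itself the essential spectral radius of $T_t$ can be $1$, even if $\Bs$ is a Hilbert space.
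\end{cor}

\begin{rem}
The last statement confirms the expectation of \cite[Remark~2.4]{Bu} with an example which satisfies all the assumptions.
\end{rem}

\begin{rem}
In~\cite{Bu} the finite set of poles is stated to be independent of $\ell$. In general it has to depend on $\ell$, since poles may accumulate at $\Re(z)=-\lambda$. The diagonal generator on $\ell^2$ with entries $-\lambda+\lambda/j$ is an example.
\end{rem}

\section{Applications}\label{sec:apps}

No new dynamical estimate is needed in order to use these results. Theorem~\ref{thm:main} and Corollary~\ref{cor:old} apply, with $p=1$, wherever the hypotheses of \cite[Theorem~1]{Bu} have been checked. This includes contact Anosov flows, with the norms of~\cite{Li} modified as in \cite[\S3]{Bu}, and finite horizon Sinai billiard flows~\cite{BDL}.

For the billiard flow, the resonance expansion of \cite[Theorem~1.2]{BDL} is stated for $\cC^2$ densities which are continuous across collisions. The first estimate of Corollary~\ref{cor:old} gives an expansion, with error $O(e^{-\ell t})$ for any $\ell<\ell_*(1)$, for every element of $\Bs$. By \cite[Theorem~1.4]{BDL} this covers all $\cC^1$ densities.

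Corollary~\ref{cor:old} also suggests how to state a Dolgopyat estimate. If it is proved for all $n$ between $\gamma\ln\abs b$ and $2\gamma\ln\abs b$, with $\gamma_0<1$, then every rate below $\lambda$ holds from $\Bs$ to $\As$. The estimate for a single $n$ does not suffice for this on a general Banach space. We note that the space of Corollary~\ref{cor:gap} is defined through the semigroup, unlike those of~\cite{Ts}, and we do not claim that it is stable under multiplication by smooth functions.

\section{The Rate Function}\label{sec:rate}

\begin{lem}\label{lem:H}
The function $H$ is nondecreasing and superadditive, and vanishes on $[0,\tau_0]$. For $\tau>0$ the supremum defining it is attained, it is jointly continuous in $(\lambda,\tau)$, and
\begin{equation}\label{eq:defect}
0\le\lambda\tau-H(\tau)\le\min\Big\{\lambda\tau_0,\frac{\gamma^2}{2\Lambda\tau}\Big\}.
\end{equation}
Equality holds on the left exactly when $\Lambda\tau\in G$.
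\end{lem}

\begin{proof}
By~\eqref{eq:h}, $h$ is an infimum of linear functions of $(g,\tau)$. It is therefore superadditive and homogeneous of degree one, and it is nondecreasing in $\tau$. Since $G$ is closed under addition and contains $0$, $H$ is superadditive, nondecreasing and nonnegative. For $g\ge\gamma$ we have $h(g,\tau_0)=(g/\gamma)h(\gamma,\tau_0\gamma/g)\le0$, so $H(\tau_0)=0$.

The choice $\alpha+x=e\Lambda$ shows that $h(g,\tau)<0$ if $g>e\Lambda\tau$. So the supremum is locally over a fixed compact subset of $G$, in which $0$ is isolated. This gives attainment and continuity. The choice $x=\lambda$ gives $h(g,\tau)\le\lambda\tau$, with equality exactly when $g=\Lambda\tau$.

On $[\tau_0,\gamma/\Lambda]$ the function $h(\gamma,\cdot)$ has derivative $\gamma/\tau-\alpha\ge\lambda$. Hence $H(\tau)\ge\lambda(\tau-\tau_0)$ on $[0,\gamma/\Lambda]$. This extends to all $\tau$ by superadditivity, because $H(\gamma/\Lambda)=\lambda\gamma/\Lambda$. Finally put $u=\Lambda\tau$ and choose $g\in G\cap[u,u+\gamma)$. Then
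\[
\lambda\tau-h(g,\tau)=u-g+g\ln\frac gu=\int_u^g\frac{g-s}{s}\,ds\le\frac{\gamma^2}{2u}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
Taking $\tau=\tau_0$ and $\tau\to\infty$ in~\eqref{eq:rate} gives $\ell_*(\theta)\le\min\{\lambda,\theta/\tau_0\}$. By definition $\ell_*(\theta)\ge\lambda$ exactly when $\theta\ge\theta_*$, and the lower bound for $\ell_*$ follows because $\ell_*$ is concave. Next,
\[
\theta_*=\sup_{\tau>0}\min\{\lambda\tau,\ \nu+\lambda\tau-H(\tau)\}.
\]
So (a) follows from~\eqref{eq:defect} and $\lambda/\Lambda<\ln(\Lambda/\alpha)$, and (b) follows from (a). The minimum is at most $\nu$ for $\tau\le\nu/\lambda$. Applying Lemma~\ref{lem:H} for $\tau>\nu/\lambda$ gives (c).
\end{proof}

\section{The Upper Bound}\label{sec:upper}

In this section Assumptions~\ref{ass:LY} and~\ref{ass:D} hold and $\Bs$ has Fourier type $p$. The letter $C$ denotes constants which do not depend on $t$, $b$ or the scale $\delta$. For $\phi\in L^1(0,\infty)$, extended by zero, and $\delta>0$ we write
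\[
T[\phi]:=\int_0^\infty\phi(s)T_s\,ds,\qquad \phi_\delta(s):=\delta^{-1}\phi(s/\delta).
\]
Then $T[\phi*\psi]=T[\phi]T[\psi]$ and $\norm{T[\phi]}_\Bs\le C_1\norm\phi_{L^1}$. In particular $R(z)$ satisfies the resolvent equation.

\begin{proof}[Proof of the first part of Theorem~\ref{thm:main}]
We follow \cite[\S4]{Bu}. For $\Re(w)>0$, Assumption~\ref{ass:LY} and the formula $R(z)=R(w)(\Id-(w-z)R(w))^{-1}$ extend $R$ meromorphically, with finite rank principal parts, to the disc $\abs{z-w}<\Re(w)+\lambda$. These extensions agree on overlaps, and the discs cover $\Re(z)>-\lambda$.

Let $\ell_1\in(\ell,\lambda)$ and $n=\lceil\gamma\ln\abs b\rceil$. If $\abs b$ is large then $(\alpha+\ell_1)^n\norm{R(\alpha+ib)^n}_\Bs\le\frac12$. Summing the Neumann series at $w=\alpha+ib$ in blocks of length $n$ we get, for $-\ell_1\le x\le\alpha$,
\[
\norm{R(x+ib)}_\Bs\le2C_1\sum_{j=0}^{n-1}(\alpha+\ell_1)^j\alpha^{-j-1}\le C\abs b^{\gamma_0}.
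\]
So there are finitely many poles in $\Re(z)\ge-\ell_1$. From now on we fix $\ell_1>\ell$ so close to $\ell$ that these are just $z_1,\dots,z_N$.

The resolvent equation implies, as in \cite[III-\S6.5]{Ka}, that the principal part at $z_j$ is $\sum_{k\ge0}(z-z_j)^{-k-1}\cN_j^k\Pi_j$, where $\Pi_j\Pi_k=\delta_{jk}\Pi_j$ and $\cN_j=\cN_j\Pi_j=\Pi_j\cN_j$ is nilpotent. The function $e^{zt}R(z)-T_tR(z)=\int_0^te^{z(t-s)}T_s\,ds$ is entire. Taking residues gives $T_t\Pi_j=e^{tz_j}e^{t\cN_j}\Pi_j$, which proves~\eqref{eq:decomp}.
\end{proof}

The projector $Q:=\Id-\sum_j\Pi_j$ commutes with $T_t$. The Laplace transform of the formula for $T_t\Pi_j$ shows that $R(z)\Pi_j$ is the principal part at $z_j$. Hence $R(z)Q$ is holomorphic near $\Re(z)\ge-\ell_1$, and
\begin{equation}\label{eq:poly}
\norm{R(z)Q}_\Bs\le C(1+\abs{\Im(z)})^{\gamma_0},\qquad -\ell_1\le\Re(z)\le\alpha.
\end{equation}
This crude bound is enough for the low frequencies.

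\begin{lem}\label{lem:low}
If $\phi\in\cC_c^\infty(0,\infty)$ then $\norm{P_tT[\phi_\delta]}_\Bs\le C\delta^{-1-\gamma_0}e^{-\ell_1t}$ for all $t\ge0$ and $0<\delta\le1$.
\end{lem}

\begin{proof}
Let $\Phi(z):=\int e^{zs}\phi(s)\,ds$. By Fourier inversion and Fubini's theorem,
\[
P_tT[\phi_\delta]=\frac1{2\pi i}\int_{\Re(z)=\alpha}e^{zt}\Phi(\delta z)R(z)Q\,dz .
\]
In the strip of~\eqref{eq:poly} we have $\abs{\Phi(\delta z)}\le C(1+\delta\abs{\Im(z)})^{-\gamma_0-2}$. So the contour can be moved to $\Re(z)=-\ell_1$, where~\eqref{eq:poly} gives the result.
\end{proof}

The Fourier type is used only in the following lemma, in which $1/0=\infty$.

\begin{lem}\label{lem:HY}
Let $b\mapsto F(b)$ be a bounded, integrable, norm continuous family of operators on $\Bs$. Then, with $C$ independent of $F$,
\[
\Big\lVert\int_\bR R(\alpha+ib)F(b)R(\alpha+ib)\,db\Big\rVert_\Bs\le C\norm F_{L^{1/\nu}}.
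\]
\end{lem}

\begin{proof}
The function $b\mapsto R(\alpha+ib)\mu$ is the Fourier transform of $\mathbf 1_{s>0}e^{-\alpha s}T_s\mu$, so its $L^{p'}$ norm is at most $C\norm\mu_\Bs$. By H\"older's inequality $f(b):=F(b)R(\alpha+ib)\mu$ satisfies $\norm f_{L^p}\le C\norm F_{L^{1/\nu}}\norm\mu_\Bs$. Finally $\int R(\alpha+ib)f(b)\,db=\int_0^\infty e^{-\alpha s}T_s\hat f(s)\,ds$, and this has norm at most $C\norm{\hat f}_{L^{p'}}\le C\norm f_{L^p}$.
\end{proof}

The next lemma is the main step. It bounds the part of the semigroup at frequency $e^L$ at time $\tau L$.

\begin{lem}\label{lem:high}
Let $\tau\ge0$ and $\epsilon>0$. For every sufficiently large integer $K$ and every $\zeta\in\cC_c^\infty(0,1)$, the derivative $\psi=\zeta^{(K)}$ satisfies
\[
\norm{T_{\tau L}T[\psi_\delta]}_\Bs\le C\delta^{(H(\tau)-\nu)_+-\epsilon}\qquad\text{for all $L\ge0$, where $\delta=e^{-L}$}.
\]
\end{lem}

\begin{proof}
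The left side is bounded, so we may assume that $H(\tau)>\nu$ and that $L$ is large. By Lemma~\ref{lem:H} and~\eqref{eq:h2} there are $\tau'\in(0,\tau]$ and $g=kg_1$, with $k\ge1$ an integer and $g_1\in[\gamma,\gamma']$, such that
\[
H(\tau)=g\ln(e\Lambda\tau'/g)-\alpha\tau'.
\]
As the semigroup is bounded, it suffices to estimate $T_tT[\psi_\delta]$ at $t:=\tau'L$. Let $\rho\in(0,1)$ be small and put
\[
m:=k\lceil(1+\rho)g_1L\rceil,\qquad I:=\{b:e^{(1-\rho)L}\le\abs b\le e^{(1+\rho)L}\}.
\]
For $b\in I$ and $n=\lceil g_1\ln\abs b\rceil$ we have $0\le m-kn\le2\rho gL+k$. Using Assumption~\ref{ass:D} $k$ times,
\begin{equation}\label{eq:band}
\norm{R(\alpha+ib)^m}_\Bs\le C_1C_3^k\Lambda^{-kn}\alpha^{kn-m}\le C\Lambda^{-m}(\Lambda/\alpha)^{2\rho gL},\qquad b\in I.
\end{equation}
For all $b$ we have the trivial bound
\begin{equation}\label{eq:offband}
\norm{R(\alpha+ib)^m}_\Bs\le C_1\alpha^{-m}\le C\Lambda^{-m}(\Lambda/\alpha)^{2gL}.
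\end{equation}

Let $w(s):=(m+1)!\,s^{-m-1}e^{\alpha s}$, so that $R(\alpha+ib)^{m+2}=\int_0^\infty e^{-ibs}w(s)^{-1}T_s\,ds$. Fourier inversion for the test function $w(s)\psi_\delta(s-t)$ gives
\begin{equation}\label{eq:invert}
T_tT[\psi_\delta]=\frac1{2\pi}\int_\bR u(b)R(\alpha+ib)^{m+2}\,db,
\end{equation}
where
\[
u(b):=e^{ibt}\int_0^1e^{i\delta by}w(t+\delta y)\zeta^{(K)}(y)\,dy.
\]
Since $m/t$ is bounded, $w'/w=\alpha-(m+1)/s$ and each of its derivatives are bounded on $[t,t+1]$, uniformly in $L$. So $\abs{w^{(j)}}\le Cw(t)$ there for $0\le j\le K$. Integrating by parts $K$ times, in one direction or the other, we obtain
\[
\abs{u(b)}\le Cw(t)\min\big\{1,\ (\delta(1+\abs b))^K,\ (\delta\abs b)^{-K}\big\}.
\]
Thus $\norm u_{L^{1/\nu}(I)}\le Cw(t)e^{(1+\rho)\nu L}$. On $\bR\setminus I$ the $L^1$ and $L^\infty$ norms of $u$, and hence its $L^{1/\nu}$ norm, are at most $Cw(t)\delta^{\rho(K-1)-1}$. Suppose that $\rho(K-1)-1\ge2g\ln(\Lambda/\alpha)$. We apply Lemma~\ref{lem:HY} to~\eqref{eq:invert} with $F(b)=u(b)R(\alpha+ib)^m$. By~\eqref{eq:band} and~\eqref{eq:offband},
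\[
\norm{T_tT[\psi_\delta]}_\Bs\le Cw(t)\Lambda^{-m}e^{(1+\rho)\nu L}(\Lambda/\alpha)^{2\rho gL}.
\]
By Stirling's formula,
\[
\lim_{L\to\infty}\frac{\ln(w(t)\Lambda^{-m})}L=\alpha\tau'-(1+\rho)g\ln\frac{e\Lambda\tau'}{(1+\rho)g}=-H(\tau)+O(\rho).
\]
Hence $\limsup_{L\to\infty}L^{-1}\ln\norm{T_tT[\psi_\delta]}_\Bs\le\nu-H(\tau)+O(\rho)$, with an error term which does not depend on $K$ or $\zeta$. It remains to choose $\rho$ so that this term is less than $\epsilon$.
\end{proof}

\begin{lem}\label{lem:smooth}
If $q\ge1$ is an integer and $0\le\theta\le q$ then $\norm{(T_\delta-\Id)^qR(1)^\theta}_\Bs\le C\delta^\theta$ for all $\delta>0$.
\end{lem}

\begin{proof}
The case $\theta=0$ is trivial. Since $R(1)^\theta=(R(1)^{\theta/q})^q$ we may assume that $q=1$. Then $\kappa(s)=s^{\theta-1}e^{-s}/\Gamma(\theta)$ is decreasing on $(0,\infty)$, so $\norm{\kappa(\cdot-\delta)-\kappa}_{L^1}=2\int_0^\delta\kappa\le C\delta^\theta$.
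\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main}]
In case (i) let $\vartheta=\theta$ and $\norm\cdot=\norm\cdot_\Bs$. In case (ii) let $\vartheta=\theta+\sigma$ and $\norm\cdot=\norm\cdot_{\Bs\to\As}$. Note that $\vartheta>0$, because $\ell_*(0)=0$. Put
\[
\epsilon:=\frac\vartheta3\Big(1-\frac{\ell}{\ell_*(\vartheta)}\Big),\qquad \bar\tau:=\frac{1+\gamma_0}{\ell_1-\ell}.
\]
The quantity $\vartheta+(H(\tau)-\nu)_+$ is at least $\ell_*(\vartheta)\tau$ and at least $\vartheta$. A convex combination of these bounds gives
\begin{equation}\label{eq:room}
\vartheta+(H(\tau)-\nu)_+\ge\ell\tau+3\epsilon\qquad\text{for all $\tau\ge0$}.
\end{equation}
Let $S$ be the finite set of multiples of $\epsilon/\ell$ in $[0,\bar\tau]$. Fix $K$ so that Lemma~\ref{lem:high} applies to every $\tau\in S$, and fix an integer $q>\theta$.

We next set up the reproducing formula. Take a nonzero $\zeta\in\cC_c^\infty(0,1)$ of constant sign. Let $\psi:=\zeta^{(K)}$ and $\eta:=\Delta^{q+1}\psi$, where $\Delta f(s):=f(s-1)-f(s)$. Then $\int\eta=0$. Also $\int\eta(s)\ln s\,ds\ne0$, as we see by moving the differences and derivatives onto $\ln$, whose derivative of order $K+q+1$ has constant sign. Rescale $\zeta$ so that this integral is $-1$. Then $\phi(s):=s^{-1}\int_0^s\eta$ belongs to $\cC_c^\infty(0,\infty)$, has integral $1$, and satisfies $\delta\,\partial_\delta\phi_\delta=-\eta_\delta$.

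Let $t>0$ and $\delta_0:=e^{-t/\bar\tau}$. Since the orbits are continuous at $t$, $P_tT[\phi_\delta]\to P_t$ strongly as $\delta\to0$. Consequently
\begin{equation}\label{eq:calderon}
\norm{P_tR(1)^\theta}\le\norm{P_tT[\phi_{\delta_0}]R(1)^\theta}+\int_0^{\delta_0}\norm{P_tT[\eta_\delta]R(1)^\theta}\,\frac{d\delta}\delta .
\end{equation}
By Lemma~\ref{lem:low} and the choice of $\bar\tau$ the first term is at most $Ce^{-\ell t}$. If $\delta=e^{-L}<\delta_0$ then there is $\tau\in S$ with $\tau\le t/L<\tau+\epsilon/\ell$, and
\[
P_tT[\eta_\delta]R(1)^\theta=(T_\delta-\Id)\cdot P_{t-\tau L}\cdot T_{\tau L}T[\psi_\delta]\cdot(T_\delta-\Id)^qR(1)^\theta .
\]
The first factor is bounded by $C$ in case (i) and by $C_2\delta^\sigma$ in case (ii). The second is uniformly bounded. By Lemma~\ref{lem:high}, Lemma~\ref{lem:smooth} and~\eqref{eq:room},
\[
\norm{P_tT[\eta_\delta]R(1)^\theta}\le C\delta^{\vartheta+(H(\tau)-\nu)_+-\epsilon}\le C\delta^{\ell\tau+2\epsilon}\le Ce^{-\ell t}\delta^\epsilon .
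\]
So the integral in~\eqref{eq:calderon} is also at most $Ce^{-\ell t}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:old}]
The first estimate is (ii) with $\theta=0$. For $\mu\in\Dom(Z)$ let $z\to0$ in $R(z)Q(z\mu-Z\mu)=Q\mu$. By~\eqref{eq:poly} this gives $\norm{Q\mu}_\Bs\le C\norm{Z\mu}_\Bs$. Since $P_t\mu=P_tR(1)(Q\mu-Z\mu)$, the second estimate follows from (i) with $\theta=1$. In the same way (ii) gives~\eqref{eq:old} for $\ell<\ell_*(2)$.

The rest follows from Proposition~\ref{prop:rate}. If $\gamma_0<1$ then $\theta_*<2$, and $\theta_*<1$ when $p=2$. If also $\gamma'\ge2\gamma$ then $G\supset[\gamma,\infty)\supset[\Lambda/\lambda,\infty)$, so $\theta_*=1$ for $p=1$, and $\theta_*$ does not increase with $p$. If $p=1$ and $\gamma'=\gamma$ then $G$ is discrete, so $\theta_*>1$.
\end{proof}

\section{The Extremal Semigroups}\label{sec:examples}

We use the moment inequality \cite[Theorem~II.5.34]{EN}. For a bounded strongly continuous semigroup let $(\Id-Z)^\theta$ be the inverse of $R(1)^\theta$. Then for an integer $q>\theta\ge0$ and $\mu\in\Dom(Z^q)$,
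\begin{equation}\label{eq:moment}
\norm{(\Id-Z)^\theta\mu}_\Bs\le C\norm\mu_\Bs^{1-\theta/q}\norm{(\Id-Z)^q\mu}_\Bs^{\theta/q}.
\end{equation}

The semigroup of Theorem~\ref{thm:sharp} is a direct sum of finite dimensional blocks, one for each integer $L\ge L_0$, where $L_0$ is large. Given $L$ put
\[
M:=e^{2L}/L,\qquad J:=\lfloor ML^2\rfloor,\qquad \Lambda_L:=\Lambda+L^{-1/2}.
\]
Let $H_L$ be defined like $H$ with $\Lambda_L$ in place of $\Lambda$, and let $v_j:=\exp\big(LH_L(\frac j{ML})\big)$. By Lemma~\ref{lem:H}, $1=v_0\le v_1\le\cdots$ and $v_{j+k}\ge v_jv_k$. Let $X_L$ be the space of $y=(y_0,\dots,y_J)\in\bC^{J+1}$ with the norm
\[
\norm y_{X_L}^2:=\norm y_{\ell^{p'}}^2+M^{-2\nu}\norm{vy}_{\ell^p}^2,\qquad (vy)_j:=v_jy_j.
\]
The shift $(Uy)_j:=y_{j+1}$, with $y_j=0$ for $j>J$, is a nilpotent contraction of $X_L$. Hence
\[
Z_L:=ie^L\Id+M(U-\Id)
\]
generates a contraction semigroup. Let $\Bs$ be the $\ell^2$ direct sum of the $X_L$ and let $T_t:=\bigoplus_Le^{tZ_L}$. This is a strongly continuous contraction semigroup.

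The space $\Bs$ is isometric to a subspace of an $\ell^2$ sum of copies of $\ell^p$ and $\ell^{p'}$. Since $p\le2\le p'$, Minkowski's inequality shows that it has Fourier type $p$. For $p=2$ it is a Hilbert space.

\begin{lem}\label{lem:blocks}
If $L_0$ is large then $R(z)$ is compact for $\Re(z)>0$, it has no poles in $\Re(z)\ge-\lambda$, and Assumption~\ref{ass:D} holds with $C_3=1$ and any $\beta>1$.
\end{lem}

\begin{proof}
If $\Re(z)>0$ and $\abs{\Im(z)-e^L}\ge e^L/2$ then
\[
\abs{z-ie^L+M}^2\ge M^2+ML/4\ge(M+L/9)^2,
\]
and so $\norm{(z-Z_L)^{-1}}_{X_L}\le9/L$. For fixed $z$ this applies to all large $L$, so $R(z)$ is compact. The spectrum of $Z$ therefore consists of the eigenvalues $ie^L-M$, and $M>\lambda$. As $9/L\le1/\Lambda$, the same estimate proves Assumption~\ref{ass:D} on $X_L$ when $\abs{b-e^L}\ge e^L/2$.

Now let $\abs{b-e^L}<e^L/2$ and $n=\lceil g\ln b\rceil$ with $g\in[\gamma,\gamma']$. Then $\abs{n-gL}\le\gamma'+1$. By the binomial series $(\alpha+ib-Z_L)^{-n}=V:=\sum_{j=0}^Ja_jU^j$, where
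\[
\abs{a_j}\le c_j(\alpha),\qquad c_j(a):=\binom{n+j-1}{j}\frac{M^j}{(M+a)^{n+j}}.
\]
The sequence $c(a)$ is the $n$-fold convolution of the sequence $M^j(M+a)^{-j-1}$, which has sum $1/a$ and entries at most $1/M$. Hence $c_j(a)\le M^{-1}a^{1-n}$ and, for every $x\ge0$,
\begin{equation}\label{eq:chernoff}
c_j(\alpha)=\Big(1+\frac{x}{M+\alpha}\Big)^{n+j}c_j(\alpha+x)\le M^{-1}e^{x(n+j)/M}(\alpha+x)^{1-n}.
\end{equation}
Put $\tau=j/(ML)$. There is $x\in[0,e\Lambda_L]$ such that $x\tau+g\ln(\Lambda_L/(\alpha+x))\le H_L(\tau)$. Indeed, if $g\le e\Lambda_L\tau$ we take the minimiser $(g/\tau-\alpha)_+$, and otherwise $x=e\Lambda_L-\alpha$ makes the left side negative. With this $x$, \eqref{eq:chernoff} gives $\abs{a_j}\le CM^{-1}\Lambda_L^{-n}v_j$, where $C$ depends only on $\alpha,\lambda,\gamma,\gamma'$. By $v_kv_j\le v_{k+j}$ and H\"older's inequality,
\[
\abs{(Vy)_k}\le v_k\abs{(Vy)_k}\le CM^{-1}\Lambda_L^{-n}(J+1)^{1/p'}\norm{vy}_{\ell^p}\qquad\text{for all $k$}.
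\]
Since $J+1\le2ML^2$ and $2/p'=1-\nu$, both $\norm{Vy}_{\ell^{p'}}$ and $M^{-\nu}\norm{vVy}_{\ell^p}$ are at most $CL^2\Lambda_L^{-n}M^{-\nu}\norm{vy}_{\ell^p}$. So $\norm V_{X_L}\le CL^2\Lambda_L^{-n}$. This is at most $\Lambda^{-n}$ for large $L$, because $(\Lambda/\Lambda_L)^n\le e^{-c\sqrt L}$ for some $c>0$.
\end{proof}

\begin{lem}\label{lem:lower}
Fix $\tau>0$ and $\theta\ge0$. As $L\to\infty$,
\[
\norm{T_{\tau L}R(1)^\theta}_\Bs\ge\exp\big(-L\big(\theta+(H(\tau)-\nu)_++o(1)\big)\big).
\]
\end{lem}

\begin{proof}
Let $t:=\tau L$ and $W:=\sqrt{Mt}=\sqrt\tau e^L$. Choose a smooth $\chi:\bR\to[0,1]$ which equals $1$ on $[-3,3]$ and vanishes outside $[-4,4]$. For large $L$ the interval $I:=[Mt-5W,Mt+5W]$ lies in $[0,J]$. Define $y\in X_L$ by $y_k:=\chi((k-Mt)/W)$. If $\xi$ is a Poisson random variable of mean $Mt$ then, by Chebyshev's inequality,
\[
\abs{(T_ty)_k}=\mathbb E\,y_{k+\xi}\ge\mathbb P(\abs{\xi-Mt}\le2W)\ge\tfrac34\qquad\text{for $0\le k\le W$}.
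\]
Hence $\norm{T_ty}_\Bs\ge\frac34W^{1/p'}$.

Any vector supported in $I$ with entries of modulus at most $1$ has norm at most
\[
E:=CW^{1/p'}\big(1+(W/M)^\nu\max_{k\in I}v_k\big)=W^{1/p'}\exp\big(L\big((H(\tau)-\nu)_++o(1)\big)\big).
\]
Here we used $W/M=\sqrt\tau Le^{-L}$ and the joint continuity in Lemma~\ref{lem:H}. Fix an integer $q>\theta$. For $j\le q$ the vector $M^j(U-\Id)^jy$ is supported in $I$, with entries bounded by $C(M/W)^j\le Ce^{jL}$. So $\norm y_\Bs\le E$ and $\norm{(\Id-Z)^qy}_\Bs\le Ce^{qL}E$. By~\eqref{eq:moment}, $\mu:=(\Id-Z)^\theta y$ has norm at most $Ce^{\theta L}E$. Since $T_tR(1)^\theta\mu=T_ty$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Assumptions~\ref{ass:LY} and~\ref{ass:D} hold by Lemma~\ref{lem:blocks}. Since $\norm{T_tR(1)^\theta}_\Bs$ is nonincreasing in $t$, Lemma~\ref{lem:lower}, optimised over $\tau$, gives
\[
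\liminf_{t\to\infty}t^{-1}\ln\norm{T_tR(1)^\theta}_\Bs\ge-\ell_*(\theta).
\]
The matching upper bound is trivial for $\theta=0$ and is Theorem~\ref{thm:main} otherwise. Let $\As$ be the completion of $\Bs$ in the norm $\norm\mu_\As:=\norm{R(1)^\sigma\mu}_\Bs$. Assumption~\ref{ass:H} follows from Lemma~\ref{lem:smooth}, and $\norm{T_tR(1)^\theta}_{\Bs\to\As}=\norm{T_tR(1)^{\theta+\sigma}}_\Bs$. Finally the embedding is compact. Indeed, by Lemma~\ref{lem:smooth}, $R(1)^\sigma$ is the norm limit of the compact operators $aR(a)R(1)^\sigma$ as $a\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Let $Y$ be the Banach space of those $\mu\in\As$ for which $\norm\mu_Y:=\sup_{t\ge0}e^{\ell t}\norm{T_t\mu}_\As$ is finite. Then $\norm{T_t}_Y\le e^{-\ell t}$, and $Q:\Bs\to Y$ is bounded by Theorem~\ref{thm:main}(ii). The space $\Bs_*:=Y+\ker Q$, normed as the direct sum of $Y$ and a finite dimensional complement, has the required properties.

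Now consider the example above, and let $t>0$. The space $\As$ is again an $\ell^2$ sum of the blocks, so every eigenvalue of $T_t$ on $\As$ has modulus less than $e^{-\lambda t}$. By Theorem~\ref{thm:sharp} with $\theta=0$, the spectral radius of $T_t$ is $1$ on $\Bs$, and it is at least $e^{-\ell_*(\sigma)t}\ge e^{-\lambda t}$ on any invariant intermediate space. In neither case is it the modulus of an eigenvalue, so it equals the essential spectral radius.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:end}]
The ratio in~\eqref{eq:rate} is continuous, tends to $\infty$ as $\tau\to0$, and tends to $\lambda$ as $\tau\to\infty$. So we can fix $\tau>0$ with
\begin{equation}\label{eq:min}
\theta+(H(\tau)-1)_+=\ell_*(\theta)\tau .
\end{equation}
Let $k_0:=\lceil12\Lambda\tau/\gamma\rceil$ and let $C_0\ge1$ be a Lipschitz constant for $h$ on $[\gamma/4,k_0\gamma']\times[\tau,2\tau]$. Choose an integer $K\ge\max\{4\lambda\tau,C_0k_0\gamma'\}$, and then $\beta$ with $\gamma\ln\beta\ge K+1$.

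\emph{The space.} Let $T_tf(s):=f(s+t)$ on the continuous functions on $[0,\infty)$ which vanish at infinity, and let $R(z)$ be its Laplace transform. Let $\mathscr V$ consist of $\Id$ and all finite products of operators
\[
(\Lambda R(\alpha+ib))^n,\qquad b\in\bR,\quad n=\lceil g\ln\max\{\abs b,\beta\}\rceil,\quad g\in[\gamma,\gamma'].
\]
Put $\norm f_\Bs:=\sup_{V\in\mathscr V}\norm{Vf}_\infty$. A product of $r+1$ operators $R(\alpha+ib_j)$ equals $T[\kappa]$ for a kernel with
\begin{equation}\label{eq:kernel}
\abs{\kappa(s)}\le s^re^{-\alpha s}/r!\,.
\end{equation}
Hence $\norm f_\Bs\le e^{\Lambda a}\norm f_\infty$ if $f$ is supported in $[0,a]$. Let $\Bs$ be the closure of the compactly supported functions in the Banach space $\{\norm f_\Bs<\infty\}$. Then $T_t$ is a strongly continuous contraction semigroup on $\Bs$, and $Zf=f'$ for $f\in\cC_c^\infty(0,\infty)$.

Every element of $\mathscr V$ is a contraction of $\Bs$. This gives Assumption~\ref{ass:D}, and shows that $R(\alpha+ib)$ has spectral radius at most $1/\Lambda$ for every real $b$. So $Z$ has no spectrum in $\Re(z)>-\lambda$, and Assumption~\ref{ass:LY} holds.

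\emph{The test functions.} For large real $L$ let $\delta:=e^{-L}$ and $t:=\tau L+(2C_0)^{-1}\ln L$, so that $t+1\le2\tau L$. Given a nonzero $\zeta\in\cC_c^\infty(0,1)$, let $F(s):=\zeta((s-t)/\delta)$ and $f:=\delta^KF^{(K)}$. We claim that, with $C$ independent of $L$,
\begin{equation}\label{eq:spike}
\norm f_\Bs\le Ce^{L(H(\tau)-1)_+}.
\end{equation}
Clearly $\norm f_\infty\le C$. Consider $V=\prod_{j=1}^k(\Lambda R(\alpha+ib_j))^{n_j}\in\mathscr V$, where $n_j=\lceil g_j\ln B_j\rceil$ and $B_j=\max\{\abs{b_j},\beta\}$. Let $m:=\sum_jn_j$ and $D:=\max_j\abs{\ln B_j-L}$. We may assume that the maximum is attained at $j=1$, and we put $z:=\alpha+ib_1$. The identity $R(z)(z\mu-Z\mu)=\mu$ gives two expressions,
\[
R(z)^Kf=z^{-K}\sum_{l=0}^K\binom KlR(z)^lf^{(l)}=\delta^K(zR(z)-\Id)^KF .
\]
If $\ln B_1\ge L$ then $\abs z\ge e^{L+D}$, and we use the first. Otherwise $\max\{1,\abs z\}\le Ce^{L-D}$, and we use the second. In both cases $R(z)^Kf=\sum_{l=0}^KR(z)^lf_l$, with $f_l$ supported in $[t,t+\delta]$ and $\norm{f_l}_\infty\le Ce^{-KD}$. Since $n_1\ge K+1$, \eqref{eq:kernel} yields
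\begin{equation}\label{eq:V}
\norm{Vf}_\infty\le C\delta e^{-KD}\max_{m-K-1\le r<m}A_r,\qquad A_r:=\sup_{0<s\le t+1}\frac{(\Lambda s)^r}{r!}e^{-\alpha s}.
\end{equation}
We always have $A_r\le e^{\lambda(t+1)}\le e^{KL/2}$, so $\norm{Vf}_\infty\le C$ if $D\ge L/2$. If $m\ge6\Lambda\tau L$ then $r\ge e\Lambda(t+1)$, so $A_r\le1$ and again $\norm{Vf}_\infty\le C$.

In the remaining case each $n_j$ is at least $\gamma L/2$, so $k\le k_0$. Then $g:=\sum_jg_j\in G$ and $r/L$ both lie in $[\gamma/4,k_0\gamma']$, and $\abs{r-gL}\le k_0\gamma'D+C$. By homogeneity and the choice of $C_0$ and $K$,
\[
\begin{split}
h(r,t+1)&\le Lh(g,\tau)+C_0\big(\abs{r-gL}+t+1-\tau L\big)\\
&\le LH(\tau)+KD+\tfrac12\ln L+C.
\end{split}
\]
By~\eqref{eq:h2} and $r!\ge\sqrt r(r/e)^r$ we get $A_r\le r^{-1/2}e^{h(r,t+1)}\le Ce^{LH(\tau)+KD}$. Together with~\eqref{eq:V} this proves~\eqref{eq:spike}.

\emph{Conclusion.} Applying~\eqref{eq:spike} to the derivatives of $\zeta$ gives the same bound for $\delta^jZ^jf$, for each fixed $j$. By~\eqref{eq:moment} and~\eqref{eq:min}, $\norm{(\Id-Z)^\theta f}_\Bs\le Ce^{\ell_*(\theta)\tau L}$. On the other hand $\norm{T_tf}_\Bs\ge\norm{T_tf}_\infty=\norm{\zeta^{(K)}}_\infty>0$. Therefore
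\[
\norm{T_tR(1)^\theta}_\Bs\ge C^{-1}e^{-\ell_*(\theta)\tau L}=C^{-1}L^{\ell_*(\theta)/(2C_0)}e^{-\ell_*(\theta)t}.
\]
Every large $t$ arises from some $L\ge t/(2\tau)$, so the theorem holds for any positive $c<\ell_*(\theta)/(2C_0)$.
\end{proof}

\end{document}
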